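\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\E}{\mathbf{E}}

\begin{document}
\title{Envy-Free Pricing With Limited Supply}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the problem of choosing envy-free item prices that maximize revenue when items are in limited supply. For single-minded customers who each want at most $k$ items, we give a deterministic polynomial-time algorithm with approximation ratio $k^k/(k-1)^{k-1}+\eps$. Up to $\eps$, this is the ratio that Balcan and Blum (2006) obtain when supply is unlimited. For graph pricing ($k=2$) it equals $4+\eps$. This replaces the logarithmic guarantee of Cheung and Swamy (2008), and by a result of Lee (2015) it is optimal under the Unique Games conjecture. Our guarantee holds even against a seller who ignores envy, so it also answers the questions of Friggstad and Mahboub (2019) about that setting, where they obtained ratios $8$ and $O(k^2)$.

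We then allow arbitrary valuations, in which complements and substitutes may be mixed. If each customer cares about at most $k$ items, we find envy-free prices within a factor $O(k^3 2^k)$ of optimal, for any supplies. The exponential term is necessary: a $2^k/(4k)$-approximation is {\bf NP}-hard to obtain, even with unlimited supply.
\end{abstract}

\section{Introduction}
A seller who posts prices on scarce items needs them to raise revenue without attracting more buyers than can be served. Guruswami {\em et al.}~\cite{GHKKKM05} formalized this as envy-free pricing. There is a set $V$ of items, with $\mu_v \in \mathbb Z_{\geq 0}\cup\{\infty\}$ copies of item $v$. In the {\em single-minded} version, each customer $e\in E$ wants one bundle of items, which we also denote by $e$, and has a budget $b_e \geq 0$. The seller picks prices $p: V\to\mathbb R_{\geq 0}$ and a set $F\subseteq E$ of customers to serve. Writing $p(e)=\sum_{v\in e}p(v)$, the revenue is $\sum_{e\in F}p(e)$. There are three requirements.
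\begin{itemize}
\item {\bf Affordability}: $p(e)\leq b_e$ for every $e\in F$.
\item {\bf Supply}: each item $v$ is in the bundles of at most $\mu_v$ customers of $F$.
\item {\bf No envy}: $p(e)\geq b_e$ for every $e\notin F$.
\end{itemize}
A solution is {\bf feasible} if it meets the first two requirements and {\bf envy-free} if it meets all three.

The basic test case is {\em graph pricing}, where bundles have at most two items. With unlimited supply it is well understood. Balcan and Blum~\cite{BB07} give a $4$-approximation, and Lee~\cite{Lee15} shows that no smaller ratio is possible under the Unique Games conjecture. With limited supply, the best published ratio we know of is the $O(\log\mu_{\max})$ of Cheung and Swamy~\cite{CS08}, where $\mu_{\max}$ is the largest supply. Friggstad and Mahboub~\cite{FM19} reached the constant $8$ by dropping the no-envy requirement. They point out that their first step, which makes half of the items free, is invalid when envy matters.

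We show that neither limited supply nor envy changes the approximation threshold of graph pricing. We also show that, for customers who care about a bounded number of items, constant ratios are possible without any assumption on the valuations.

\subsection{Our Results}\label{sec:results}
Throughout, $k\geq 2$ and
\[ \rho_k=\frac{k^k}{(k-1)^{k-1}}, \qquad\text{so that } \rho_2=4 \text{ and } \rho_k<2.72k. \]

\begin{definition}
In \textsc{$k$-Hypergraph Pricing}, customers are single-minded and every bundle has at most $k$ items. Several customers may want the same bundle. We write $\OPT$ for the largest revenue of a feasible solution, whether or not it is envy-free.
\end{definition}

\begin{theorem}\label{thm:main}
Given $\eps>0$ and an instance of \textsc{$k$-Hypergraph Pricing} with arbitrary supplies, one can find an envy-free solution of revenue at least $(1-\eps)\cdot\OPT/\rho_k$. The algorithm is deterministic and runs in time polynomial in the input size, $k$ and $1/\eps$.
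\end{theorem}

For graphs this is a $(4+\eps)$-approximation, and Lee's lower bound shows that the constant $4$ is optimal under the Unique Games conjecture. For larger $k$ it improves the $O(k\log\mu_{\max})$ ratio that follows from~\cite{CS08}, and it matches the ratio of~\cite{BB07} for unlimited supply. The order of growth is nearly optimal, since $k^{1-\eps}$ is hard for every large constant $k$ unless ${\bf NP}={\bf ZPP}$~\cite{CLN13}.

The output is envy-free but the benchmark need not be, so Theorem~\ref{thm:main} also settles the three questions at the end of~\cite{FM19}. Without the no-envy requirement, the ratio $8$ can be beaten on all instances, there is no hardness factor above $4$, and hypergraphs admit ratio $O(k)$ instead of $O(k^2)$.

Our algorithm starts from {\em floor prices} that are high enough to rule out envy, and adds a random surcharge to a random $1/k$ fraction of the items. The difficulty is that the Balcan--Blum analysis has no slack. If the optimum spends a customer's entire budget on one item, then even a tiny floor on another item loses the sale. We therefore spread out the distribution of each surcharge until the expected payment of a customer is a Lipschitz function of her budget. The damage done by the floors is then covered by the revenue they bring in. Spreading also costs revenue. We recover it from the event that {\em two} items of a bundle receive surcharges, an event that the analysis in~\cite{BB07} discards.

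The following statement about distributions makes this exchange possible. For a function $\nu$ on $\{0,\ldots,N\}$ and a real $z$, write $\nu[\leq z]=\sum_{j\leq z}\nu(j)$, and define $\nu[\geq z]$ and $\nu[>z]$ in the same way.

\begin{theorem}\label{thm:smooth}
There is a polynomial-time map $\nu\mapsto\hat\nu$ on the nonnegative functions on $\{0,\ldots,N\}$ of total mass at most $1$ with the following properties.
\begin{enumerate}
\item[(a)] $\hat\nu$ has the same total mass as $\nu$, and $\hat\nu[\leq z]\geq\nu[\leq z]$ for all $z$.
\item[(b)] $j\cdot\hat\nu(j)\leq 2/3$ for all $j$.
\item[(c)] If $\nu\leq\pi$ pointwise, then $\hat\nu\leq\hat\pi$ pointwise.
\item[(d)] For every integer $0\leq J\leq N$,
\[ \sum_{j=1}^J j\,\hat\nu(j)\,\bigl(1+\nu[\geq j]\bigr)\ \geq\ \sum_{j}\nu(j)\min\{j,J\}\ -\ J\cdot\hat\nu[>J]. \]
\end{enumerate}
\end{theorem}
So mass only moves down, and no single price earns much. The revenue lost in the move is regained if a sale at price $j$ is counted $1+\nu[\geq j]$ times.

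Our second group of results concerns customers who are not single-minded.

\begin{definition}
In \textsc{$k$-Local Pricing}, customer $i$ has a set $S_i\subseteq V$ of at most $k$ items and a valuation $w_i:2^{S_i}\to\mathbb R_{\geq 0}$ with $w_i(\emptyset)=0$, given as a table. Her demand $D_i(p)$ is the collection of sets $T\subseteq S_i$ maximizing $w_i(T)-p(T)$. A solution consists of prices $p$ and bundles $T_i$ that respect the supplies, and its revenue is $\sum_i p(T_i)$. It is feasible if $T_i\in D_i(p)\cup\{\emptyset\}$ for all $i$, and envy-free if $T_i\in D_i(p)$ for all $i$. Again, $\OPT$ is the largest revenue of a feasible solution.
\end{definition}

\begin{theorem}\label{thm:general}
For \textsc{$k$-Local Pricing} with arbitrary supplies, a randomized polynomial-time algorithm finds an envy-free solution of expected revenue $\OPT/O(k^3 2^k)$. If all valuations are subadditive, the bound improves to $\OPT/O(k^2)$.
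\end{theorem}

\begin{theorem}\label{thm:hard}
For every fixed $k\geq 4$, it is {\bf NP}-hard to approximate \textsc{$k$-Local Pricing} within a factor $2^k/(4k)$, even with monotone valuations and unlimited supply.
\end{theorem}

Thus the approximation threshold for arbitrary valuations is $2^k$, up to factors polynomial in $k$.

\subsection{Related Work}
Guruswami {\em et al.}~\cite{GHKKKM05} give logarithmic approximations for single-minded customers with unlimited supply, and for unit-demand customers with limited supply. The second result computes a Walrasian equilibrium subject to reserve prices. Cheung and Swamy~\cite{CS08} take the optimal dual variables of a welfare linear program, with suitably reduced supplies, as envy-free prices, and they round the primal solution to choose among indifferent customers. We use all of these ideas. The logarithmic factor in~\cite{CS08} cannot be avoided when revenue is compared with welfare, as it is there.

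The random choice of which items to price is due to Balcan and Blum~\cite{BB07}. For a related problem, Generalized Max-Dicut, Lee~\cite{Lee15} observed that rounding an LP gives slightly more than a $1/4$ fraction of the optimum. A gain of this kind is what pays for our smoothing. His lower bound builds on Khandekar {\em et al.}~\cite{KKMS09}, and the proof of Theorem~\ref{thm:hard} borrows from these two papers the device of geometrically growing values with inversely proportional numbers of customers. A proof of the Unique Games conjecture was announced recently~\cite{UGT26}. Given that proof, the optimality of the constant $4$ requires only ${\bf P}\neq{\bf NP}$. None of our proofs relies on it.

Without the no-envy requirement, the work closest to ours is~\cite{FM19}, whose one-sided LP and rounding we adapt in Section~\ref{sec:genproof}. Elbassioni, Fouz and Swamy~\cite{EFS10} treat general valuations in a model where any affordable bundle may be assigned, and they lose a factor $O(\log\mu_{\max})$ beyond the integrality gap of the welfare LP. Grandoni and Wiese~\cite{GW19} give an approximation scheme when bundles are subpaths of a path.

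Beyond gross substitutes, a Walrasian equilibrium may not exist. Feldman, Gravin and Lucier~\cite{FGL15} show that envy-free outcomes can then have very poor welfare, even for submodular valuations, and conclude that approximating revenue calls for a different benchmark. Nguyen, Peivandi and Vohra~\cite{NPV16} round fractional equilibria with bundles of size at most $k$, at the cost of exceeding each supply by up to $k-1$. We know of no earlier revenue guarantee for envy-free pricing that allows both arbitrary valuations and arbitrary supplies.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and defines the floor prices. Theorems~\ref{thm:main} and~\ref{thm:smooth} are proved in Section~\ref{sec:single}. Section~\ref{sec:general} proves Theorem~\ref{thm:general} and Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}. These two sections do not depend on Section~\ref{sec:single}.

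\section{Preliminaries}\label{sec:prelim}
For a vector $f$ and a set $S$ of its indices, $f(S)$ is the sum of the entries indexed by $S$. For $B\subseteq E$, let $\delta_B(v)$ be the set of customers in $B$ whose bundle contains $v$. Let $m$ be the number of customers. To {\em withdraw} an item is to price it above every budget or value, and we write such a price as $\infty$. We withdraw all items of supply $0$ and replace infinite supplies by $m$. So every supply is finite and positive.

For \textsc{$k$-Hypergraph Pricing} we make three more simplifications. First, we delete the customers who want a withdrawn item. Second, we pad each bundle to exactly $k$ items, using new {\em dummy} items that lie in one bundle only, have supply $2$, and must have price $0$. Third, we scale the budgets so that the largest is $N=\lceil 3km/\eps\rceil$. (If all budgets are $0$ there is nothing to do.) Serving one customer alone shows that $\OPT\geq N$, so an additive error of $3km$ is at most $\eps\cdot\OPT$.

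Two constants will be used often:
\[ \alpha=k-1+\frac1k, \qquad \theta=\frac{k-1}{k^2-k+1}\leq\frac13. \]
They satisfy $\alpha(1+\theta)=k$ and $\alpha\theta=(k-1)/k$. The first appears in the following result.

\begin{theorem}[Parekh and Pritchard~\cite{PP14}]\label{thm:pp}
Consider a hypergraph with edge set $Z$, edges of size at most $k$, nonnegative edge weights, and nonnegative integer vertex capacities. One can find in polynomial time a set $M\subseteq Z$ that respects the capacities and whose weight is at least $1/\alpha$ times the weight of any fractional solution $x\in[0,1]^Z$ that respects them.
\end{theorem}

\subsection{Floor Prices}\label{sec:floors}
Let $x$ be an optimal solution to the welfare relaxation
\begin{equation}\label{lp:welfare}\tag{LP-Welfare}
\max\Bigl\{\sum_{e}b_ex_e\ :\ x(\delta_E(v))\leq\mu_v \text{ for all } v\in V,\ \ 0\leq x\leq 1\Bigr\},
\end{equation}
and let $y_v\geq 0$ be the variable for item $v$ in an optimal dual solution. We call $y_v$ the {\bf floor} of $v$, and $s_e=b_e-y(e)$ the {\bf slack} of customer $e$. Put
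\[ A=\{e: s_e>0\},\qquad Z=\{e:s_e=0\},\qquad \mu'_v=\mu_v-|\delta_A(v)|. \]
By complementary slackness, $x_e=1$ for $e\in A$, $x_e=0$ for $e\notin A\cup Z$, and the constraint for $v$ is tight whenever $y_v>0$. Hence dummy items have floor $0$, and
\begin{equation}\label{eq:cs}
x(\delta_Z(v))\leq\mu'_v\quad\text{for all $v$, with equality if } y_v>0.
\end{equation}

\begin{lemma}\label{lem:ef}
Let $M\subseteq Z$ satisfy $|\delta_M(v)|\leq\mu'_v$ for all $v$, and let $q:V\to\mathbb R_{\geq 0}$. Then the prices $p=y+q$ and the customers $F=\{e\in A\cup M: q(e)\leq s_e\}$ form an envy-free solution.
\end{lemma}
\begin{proof}
The set $A\cup M$ respects the supplies, and $q(e)\leq s_e$ is equivalent to $p(e)\leq b_e$. A customer of $A$ who is not served has $p(e)>b_e$. A customer outside $A$ has $p(e)\geq y(e)\geq b_e$.
\end{proof}

We call $q_v$ the {\bf surcharge} on $v$.

\section{Single-Minded Customers}\label{sec:single}
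We first write an LP that bounds $\OPT$ from above and gives each item a distribution over surcharges. We then smooth these distributions and sample from them.

\subsection{A Relaxation for the Surcharges}
The {\em labels} of an item $v$ are
\[ P_v=\{0\}\cup\{j\in\{1,\ldots,N\}: j\geq y_v/(k-1)\}, \]
except that $P_v=\{0\}$ for a dummy item. Label $j\geq 1$ stands for a price near $y_v+j$. Label $0$ stands for every price below the floor or slightly above it.

The optimum may serve customers outside $A$. We account for them by charging a {\em rent} on each copy of $v$, which depends on the label:
\[ h_v(0)=(1+\theta)y_v,\qquad h_v(j)=\max\{0,\ y_v-\theta j\}\quad\text{for } j\geq 1. \]
It is important that the rent vanishes for high labels.

Call $e\in A$ {\bf narrow} if $s_e\leq y(e)$ and {\bf wide} otherwise. When one customer $e$ is under discussion, we abbreviate
\[ s=s_e,\qquad J=\lfloor s\rfloor,\qquad Y=y(e),\qquad D_{uv}=Y-y_u-y_v\quad\text{for distinct } u,v\in e. \]

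The LP has a probability distribution $\pi_v$ on $P_v$ for each item $v$, which we view as a function on $\{0,\ldots,N\}$. Let $H_v=\sum_j\pi_v(j)h_v(j)$ be the expected rent. For each wide customer $e$ there are further variables. The variable $c_e$ represents the probability that $e$ is served, and for $u\in e$ the variable $\nu_{e,u}(j)$ represents the probability that $e$ is served and $u$ has label $j$. They are subject to
\begin{alignat}{2}
&0\leq\nu_{e,u}\leq\pi_u\ \text{ and }\ \textstyle\sum_j\nu_{e,u}(j)=c_e &\qquad&\forall\, u\in e,\label{c:mass}\\
&\nu_{e,u}[>s+Y-y_u]=0 &&\forall\, u\in e,\label{c:top}\\
&\textstyle\sum_{u\in e}\nu_{e,u}[>s]\leq c_e, &&\label{c:one}\\
&\nu_{e,u}[\geq j+D_{uv}]\leq\pi_v[\leq s-j] &&\forall\, u\neq v\in e,\ 1\leq j\leq J.\label{c:pair}
\end{alignat}
Constraint~\eqref{c:pair} says that a sale with a high label on $u$ needs a low label on every other item of the bundle. The objective is
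\begin{equation}\label{lp:sur}\tag{LP-Surcharge}
\text{maximize}\quad\sum_{v\in V}\mu'_vH_v+\sum_{e\in A}\val_e,
\end{equation}
where a narrow customer has
\[ \val_e=Y\Bigl(1+\sum_{u\in e}\pi_u[\leq s]\Bigr) \]
and a wide customer has
\[ \val_e=\sum_{u\in e}\sum_j\nu_{e,u}(j)\min\{j,J\}+Y\Bigl(2c_e-\sum_{u\in e}\nu_{e,u}[>s]\Bigr)+\sum_{u\in e}\sum_j\bigl(\pi_u(j)-\nu_{e,u}(j)\bigr)h_u(j). \]
The first two terms bound what a wide customer pays when she is served. The third is the rent on her copies when she is not. The LP has size polynomial in $|V|$, $m$, $k$ and $N$.

\begin{lemma}\label{lem:relax}
The optimum value of \eqref{lp:sur} is at least $\OPT-km$.
\end{lemma}
\begin{proof}
Let $(p^*,F^*)$ be a feasible solution of revenue $\OPT$. An item priced above $N$ is unsold, so we may assume $p^*\leq N$. Put $r_v=p^*(v)-y_v\geq -y_v$. Let $\ell_v=\lfloor r_v\rfloor$ if this number is in $P_v$, and let $\ell_v=0$ otherwise. Then
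\begin{equation}\label{eq:labels}
\ell_v\leq\max\{r_v,0\},\qquad r_v\leq\ell_v+1+y_v,\qquad h_v(\ell_v)\geq y_v-\theta r_v.
\end{equation}
Let $\pi_v$ be the point mass at $\ell_v$, so that $H_v=h_v(\ell_v)$. For a wide customer $e$, set $c_e=1$ and $\nu_{e,u}=\pi_u$ if $e\in F^*$, and set these variables to $0$ otherwise.

The constraints need checking only for wide $e\in F^*$. Here $r(e)\leq s$. So if $I\subseteq e$ is a set of items with positive labels, then
\[ \ell(I)\leq r(I)\leq s+Y-y(I). \]
Taking $|I|=1$ gives~\eqref{c:top}. Taking $|I|=2$ gives~\eqref{c:one}, because $s+Y<2s$. For~\eqref{c:pair}, suppose $\ell_u\geq j+D_{uv}$. Then either $\ell_v=0\leq s-j$, or $I=\{u,v\}$ gives $\ell_v\leq s+D_{uv}-\ell_u\leq s-j$.

Next we show that
\begin{equation}\label{eq:valbound}
\val_e\geq H(e)\ \text{ for } e\in A\setminus F^*,\qquad \val_e\geq p^*(e)-k\ \text{ for } e\in A\cap F^*.
\end{equation}
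Suppose $e$ is narrow. The first bound holds because $H_u\leq y_u+Y$ if $\ell_u=0$, and $H_u\leq y_u$ otherwise. If $e\in F^*$, then $r(e)\leq s$, so some $u\in e$ has $r_u\leq s$ and hence $\ell_u\leq s$. Thus $\val_e\geq 2Y\geq Y+s\geq p^*(e)$.

Suppose $e$ is wide. The first bound holds with equality. Let $e\in F^*$. If one item of $e$ has a label above $s$, then $\val_e\geq J+Y\geq b_e-1$. If none does, then $\val_e=\ell(e)+2Y\geq Y+r(e)-k=p^*(e)-k$ by~\eqref{eq:labels}. This proves~\eqref{eq:valbound}.

Finally, a customer $e\in F^*\setminus A$ has $r(e)\leq s_e\leq 0$. By~\eqref{eq:labels}, $H(e)\geq y(e)-\theta r(e)\geq p^*(e)$. Since $H\geq 0$ and $F^*$ respects the supplies,
\[ \OPT\leq\sum_v\mu_vH_v+\sum_{e\in F^*}\bigl(p^*(e)-H(e)\bigr)\leq\sum_v\mu'_vH_v+\sum_{e\in A\setminus F^*}H(e)+\sum_{e\in A\cap F^*}p^*(e). \]
Now apply~\eqref{eq:valbound}.
\end{proof}

\subsection{The Algorithm and Its Analysis}
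The procedure is given in Algorithm~\ref{alg:main}. Its output is envy-free by Lemma~\ref{lem:ef}, and dummy items receive price $0$.

\begin{algorithm}[H]
\begin{algorithmic}
\STATE solve \eqref{lp:welfare} and its dual to get $x$, $y$, $A$, $Z$ and $\mu'$
\STATE solve \eqref{lp:sur} to get $\pi$ and $H$
\STATE get $M\subseteq Z$ from Theorem~\ref{thm:pp}, with capacities $\mu'_v$ and weights $H(e)$
\FOR{each $v\in V$, independently}
\STATE with probability $1/k$, call $v$ {\em active} and draw $q_v$ from $\hat\pi_v$; otherwise set $q_v=0$
\ENDFOR
\RETURN $p=y+q$ and $F=\{e\in A\cup M: q(e)\leq s_e\}$
\end{algorithmic}
\caption{Smoothed Surcharges for \textsc{$k$-Hypergraph Pricing}.}
\label{alg:main}
\end{algorithm}

Let $\rev_e$ be the payment of a customer $e\in A\cup M$. It is $Y+q(e)$ if $q(e)\leq s$, and $0$ otherwise. For $I\subseteq e$, the probability that $I$ is exactly the set of active items of $e$ is $(k-1)^{1-|I|}/\rho_k$. We keep only the events with $|I|\leq 2$, and when $|I|=2$ we count only the surcharges. Using Theorem~\ref{thm:smooth}(a), we get
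\begin{equation}\label{eq:basic}
\rho_k\cdot\E[\rev_e]\ \geq\ (k-1)Y+Y\sum_{u\in e}\pi_u[\leq s]+\sum_{u\in e}\Gamma_u,
\end{equation}
where
\[ \Gamma_u=\sum_{j=1}^J j\,\hat\pi_u(j)\Bigl(1+\frac1{k-1}\sum_{v\in e\setminus\{u\}}\pi_v[\leq s-j]\Bigr)\geq 0. \]
For a narrow customer, \eqref{eq:basic} already gives $\rho_k\cdot\E[\rev_e]\geq\val_e$. The next two lemmas handle the other customers.

\begin{lemma}\label{lem:ties}
$\displaystyle\rho_k\sum_{e\in M}\E[\rev_e]\geq\sum_v\mu'_vH_v$.
\end{lemma}
\begin{proof}
We have $\alpha h_v(0)=ky_v$. Every other label $j\in P_v$ is at least $y_v/(k-1)$, so $\alpha h_v(j)\leq(\alpha-1/k)y_v=(k-1)y_v$. Therefore $\alpha H_v\leq(k-1+\pi_v(0))y_v$, and~\eqref{eq:basic} gives $\rho_k\cdot\E[\rev_e]\geq\alpha H(e)$ for $e\in M$. By Theorem~\ref{thm:pp} and~\eqref{eq:cs},
\[ \alpha\sum_{e\in M}H(e)\geq\sum_{e\in Z}x_eH(e)=\sum_v\mu'_vH_v. \]
The equality uses the fact that $H_v=0$ whenever $y_v=0$.
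\end{proof}

\begin{lemma}\label{lem:wide}
Every wide customer $e$ satisfies $\rho_k\cdot\E[\rev_e]\geq\val_e-2k$.
\end{lemma}

We prove Lemma~\ref{lem:wide} in the next subsection, after completing the analysis.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sum the bounds over $A\cup M$ and apply Lemma~\ref{lem:relax}. The expected revenue is at least $(\OPT-3km)/\rho_k\geq(1-\eps)\OPT/\rho_k$.

The surcharges are independent integers between $0$ and $N$. After fixing any subset of them, we can compute the distribution of each $q(e)$ by convolution, and hence the exact expected revenue, in polynomial time. So the method of conditional expectations makes the algorithm deterministic.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:wide}}
Fix a wide customer $e$, and write $c=c_e$ and $\nu_u=\nu_{e,u}$. Sums over $u$ and $v$ range over the items of $e$. Let
\[ B=\sum_u\sum_j\nu_u(j)\min\{j,J\},\qquad n=\sum_u\nu_u[>s],\qquad t=\sum_u\bigl(\pi_u[\leq s]-\nu_u[\leq s]\bigr). \]
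By~\eqref{c:mass} and~\eqref{c:one},
\begin{equation}\label{eq:count}
\sum_u\pi_u[\leq s]=t+kc-n\qquad\text{and}\qquad n\leq c.
\end{equation}

\medskip
\noindent{\bf Revenue From Surcharges.}
Theorem~\ref{thm:smooth}(c) gives $\hat\pi_u\geq\hat\nu_u$. Together with~\eqref{c:pair}, this yields
\[ \Gamma_u\geq\sum_{j=1}^J j\,\hat\nu_u(j)\Bigl(1+\frac1{k-1}\sum_{v\neq u}\nu_u[\geq j+D_{uv}]\Bigr). \]
For $D\geq 0$, a given label $i$ satisfies $j\leq i<j+D$ for at most $D+1$ integers $j$. Hence
\[ \sum_{j=1}^J\bigl(\nu_u[\geq j]-\nu_u[\geq j+D]\bigr)\leq c\,(D+1). \]
By parts (b) and (d) of Theorem~\ref{thm:smooth}, it follows that
\begin{equation}\label{eq:gammau}
\Gamma_u\geq\sum_j\nu_u(j)\min\{j,J\}-J\cdot\hat\nu_u[>J]-\frac{2c}{3(k-1)}\sum_{v\neq u}(D_{uv}+1).
\end{equation}

We bound the middle term in two ways. By part (a), $\sum_uJ\cdot\hat\nu_u[>J]\leq sn\leq sc$. By part (a) and~\eqref{c:top}, $\hat\nu_u$ vanishes above $s+Y-y_u$. So part (b) gives
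\[ J\cdot\hat\nu_u[>J]\leq\sum_{s<j\leq s+Y-y_u}j\,\hat\nu_u(j)\leq\frac23\,(Y-y_u+1). \]
Now sum~\eqref{eq:gammau} over $u$, using $\sum_u(Y-y_u)=(k-1)Y$ and $\sum_u\sum_{v\neq u}D_{uv}=(k-1)(k-2)Y$. We obtain
\begin{equation}\label{eq:gamma}
\sum_u\Gamma_u\geq B-\min\Bigl\{sc,\ \frac23(k-1)Y\Bigr\}-\frac23(k-2)cY-2k.
\end{equation}

\medskip
\noindent{\bf The Rent.}
Let $G=\max\{\theta Y,\ Y-\theta s\}$. We claim that the rent term of $\val_e$ is at most $Yt+(1-c)G$. If $Y=0$, both quantities vanish, so assume $Y>0$. For $j\leq s$ we have
\[ h_u(j)\leq y_u+\theta y_u\leq Y+\frac{y_u}{Y}\,G. \]
For $j>s$ we have $h_u(j)\leq\max\{0,\ y_u-\theta s\}\leq\frac{y_u}{Y}\,G$, because $y_u\leq Y$. Each function $\pi_u-\nu_u$ has total mass $1-c$, and the claim follows by summing. Therefore
\begin{equation}\label{eq:valwide}
\val_e\leq B+Y(2c-n)+Yt+(1-c)G.
\end{equation}

\medskip
\noindent{\bf Combining the Bounds.}
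Substitute~\eqref{eq:count} and~\eqref{eq:gamma} into~\eqref{eq:basic}, and subtract~\eqref{eq:valwide}. The terms $B$, $Yt$ and $Yn$ cancel, leaving
\[ \rho_k\cdot\E[\rev_e]-\val_e+2k\ \geq\ \frac{(k-2)cY}{3}+\max\Bigl\{(k-1)Y-sc,\ \frac{(k-1)Y}{3}\Bigr\}-(1-c)G. \]
The right side is $0$ if $Y=0$. If $Y>0$, it is nonnegative by the following claim with $\sigma=s/Y$, and this proves the lemma.

\begin{claim}
For all $\sigma\geq 0$ and $c\in[0,1]$,
\[ (1-c)\max\{\theta,\ 1-\theta\sigma\}\leq\max\{k-1-\sigma c,\ (k-1)/3\}. \]
\end{claim}
\begin{proof}
For $k\geq 4$, the left side is at most $1$ and the right side is at least $1$. For $k\in\{2,3\}$ we have $2/7\leq\theta\leq 1/3$, so it is enough to prove
\[ (1-c)(1-2\sigma/7)\leq\max\{1-z,\ 1/3\},\qquad\text{where } z=\sigma c. \]
We may assume $\sigma\leq 7/2$, and then $z\leq 7/2$. Since $c+2\sigma/7\geq 2\sqrt{2z/7}$, the left side is at most $g(z)=(1-\sqrt{2z/7})^2$. The function $g$ is convex and decreasing on $[0,7/2]$, with $g(0)=1$ and $g(2/3)<0.32$. Hence $g(z)\leq 1-z$ for $z\leq 2/3$, and $g(z)\leq 1/3$ for $z\geq 2/3$.
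\end{proof}

\subsection{Proof of Theorem~\ref{thm:smooth}}
Think of a queue that scans the levels from $N$ down to $0$. Mass $\nu(j)$ joins the queue at level $j$, and at most $2/(3j)$ may leave there. Formally, let $W(N+1)=0$, and for $j=N,\ldots,1$ define
\[ a(j)=W(j+1)+\nu(j),\qquad\hat\nu(j)=\min\Bigl\{a(j),\ \frac2{3j}\Bigr\},\qquad W(j)=a(j)-\hat\nu(j). \]
Finally let $\hat\nu(0)=W(1)+\nu(0)$. For $j\geq 1$ we have
\begin{equation}\label{eq:queue}
\nu[\geq j]=\hat\nu[\geq j]+W(j).
\end{equation}
Parts (a) and (b) are immediate. Both $\hat\nu(j)$ and $W(j)$ are nondecreasing functions of $a(j)$, so part (c) follows by downward induction on $j$.

For part (d), we first show that mass waiting at level $j$ goes on to earn at least half of $j$ per unit. Let $U(j)=\sum_{i=1}^j i\,\hat\nu(i)$. Our claim is that
\begin{equation}\label{eq:half}
U(j)\geq j\,W(j)/2\qquad\text{for all } j\geq 1.
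\end{equation}
Let $\phi(z)=\frac23\bigl(1-\exp(-3z/2)\bigr)$. This function is increasing and concave, and it satisfies $\phi(z)\leq z$ and $\phi+\frac23\phi'=\frac23$. We prove $U(j)\geq j\,\phi(a(j))$ by induction on $j$.

If $a(j)\leq 2/(3j)$, then $U(j)\geq j\,a(j)\geq j\,\phi(a(j))$. Otherwise $j\,\hat\nu(j)=2/3$ and $a(j)=W(j)+2/(3j)$. By concavity,
\[ j\,\phi(a(j))\leq j\,\phi(W(j))+\frac23\,\phi'(W(j))=(j-1)\,\phi(W(j))+\frac23\leq U(j-1)+\frac23=U(j). \]
The last inequality is trivial for $j=1$. For $j>1$ it follows from the induction hypothesis and $a(j-1)\geq W(j)$. This completes the induction. Since $\phi(0)=0$ and $\phi(1)>0.51$, concavity gives $\phi(z)\geq z/2$ on $[0,1]$. As $W(j)\leq a(j)\leq 1$, we obtain~\eqref{eq:half}.

In the rest of the proof, sums range over $1\leq j\leq J$ unless indicated otherwise. Exchanging the order of summation and using~\eqref{eq:half},
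\[ \sum_j j\,\hat\nu(j)\,\hat\nu[\geq j]\ \geq\ \sum_j\hat\nu(j)\,U(j)\ \geq\ \frac12\sum_j j\,\hat\nu(j)\,W(j). \]
If $W(j)>0$, then $j\,\hat\nu(j)=2/3$. So, by~\eqref{eq:queue},
\[ \sum_j j\,\hat\nu(j)\,\nu[\geq j]\ \geq\ \frac32\sum_j j\,\hat\nu(j)\,W(j)\ =\ \sum_jW(j). \]
On the other hand, \eqref{eq:queue} also gives
\[ \sum_{i=0}^N\nu(i)\min\{i,J\}=\sum_j\nu[\geq j]=\sum_jW(j)+\sum_j j\,\hat\nu(j)+J\cdot\hat\nu[>J]. \]
The last two displays together prove part (d). \qed

\section{Arbitrary Valuations}\label{sec:general}
With substitutes, raising one price can increase the demand for another item, so fixed floors no longer prevent envy. We therefore reverse the order of the two steps. We first find prices that work well for a chosen group of customers, and then use them as reserves in an equilibrium computation.

\subsection{Removing Envy}
\begin{lemma}\label{lem:convert}
Suppose we are given prices $q\in[0,\infty]^V$, a number $\Lambda\geq 1$, and for each customer $i$ a bundle $T_i$ of non-withdrawn items and a weight $\omega_i\in[0,1]$. Suppose that $T_i\in D_i(q)$ whenever $\omega_i>0$, and that $\sum_{i:v\in T_i}\omega_i\leq\Lambda\mu_v$ for every item $v$. Then a randomized polynomial-time algorithm finds an envy-free solution of expected revenue at least
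\[ \frac1{16(k+1)\Lambda}\sum_i\omega_i\,q(T_i). \]
\end{lemma}
\begin{proof}
Items with $q_v=\infty$ stay withdrawn and are ignored below. Let $K=4(k+1)$. We solve the following LP, which has a variable $x_{i,T}\geq 0$ for every $T\subseteq S_i$, including $T=\emptyset$:
\[ \max\ \sum_{i,T}\Bigl(w_i(T)-\frac{q(T)}2\Bigr)x_{i,T}\quad\text{s.t.}\quad\sum_Tx_{i,T}=1\ \ \forall\, i,\qquad\sum_{i}\sum_{T\ni v}x_{i,T}\leq\frac{\mu_v}K\ \ \forall\, v. \]
Let $y\geq 0$ be optimal dual variables for the item constraints, and post the prices $p=q/2+y$. By complementary slackness, $x_{i,T}>0$ implies $T\in D_i(p)$, and the fractional revenue is
\[ \Phi:=\sum_{i,T}x_{i,T}\,p(T)=\frac12\sum_{i,T}x_{i,T}\,q(T)+\frac1K\sum_v\mu_vy_v. \]

Suppose $\omega_i>0$ and $x_{i,T}>0$. Then
\[ w_i(T)-p(T)\geq w_i(T_i)-p(T_i)\qquad\text{and}\qquad w_i(T_i)-q(T_i)\geq w_i(T)-q(T). \]
Adding these gives $q(T_i)\leq q(T)+2y(T_i)$. Multiply by $\omega_ix_{i,T}$ and sum over $i$ and $T$ to get
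\[ \sum_i\omega_i\,q(T_i)\leq\sum_{i,T}x_{i,T}\,q(T)+2\Lambda\sum_v\mu_vy_v\leq 2\Lambda K\Phi. \]

It remains to give every customer a demanded bundle while collecting $\Phi/2$ in expectation. By Carath\'eodory's theorem, we can shrink the support of each distribution $x_{i,\cdot}$ to at most $k+1$ bundles without changing the probability that any given item is included. This preserves $\Phi$ and the item constraints. The {\em default} bundle of $i$ is a bundle $T$ with $x_{i,T}\geq 1/(k+1)$. Item $v$ then lies in at most $(k+1)\mu_v/K=\mu_v/4$ default bundles.

Now each customer independently {\em proposes} a bundle drawn from $x_{i,\cdot}$. We accept her proposal if each of its items $v$ appears in fewer than $\mu_v/2$ of the other proposals. Otherwise she receives her default bundle. Either way her bundle is in $D_i(p)$. Item $v$ is used at most $\lfloor\mu_v/4\rfloor+\lceil\mu_v/2\rceil\leq\mu_v$ times, so the solution is envy-free. By Markov's inequality and a union bound, any given proposal is rejected with probability at most $2k/K<1/2$. The expected revenue is therefore at least $\Phi/2$.
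\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:genproof}
Fix a feasible solution with prices $p^*$, bundles $T^*_i$ and revenue $\OPT$. A customer who receives a nonempty bundle demands it, so
\begin{equation}\label{eq:marginal}
w_i(T^*_i)-w_i(T)\geq p^*(T^*_i\setminus T)\qquad\text{for all } T\subseteq T^*_i.
\end{equation}

\medskip
\noindent{\bf Subadditive Valuations.}
Put each item in a set $L$ independently with probability $1/k$, and withdraw the others. For each $u\in L$, consider the customers with $S_i\cap L=\{u\}$. Choose a price $q_u$ and at most $\mu_u$ of these customers, all with $w_i(\{u\})\geq q_u$, so as to maximize their total payment. Give the chosen customers bundle $\{u\}$ and weight $1$, and give all other customers weight $0$.

If $u\in T^*_i$, then subadditivity and~\eqref{eq:marginal} give $w_i(\{u\})\geq p^*(u)$. Moreover, $S_i\cap L=\{u\}$ with probability at least $1/\rho_k$. So the expected total payment is at least $\OPT/\rho_k$. Lemma~\ref{lem:convert} with $\Lambda=1$ gives the ratio $16(k+1)\rho_k=O(k^2)$.

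\medskip
\noindent{\bf General Valuations.}
Independently for each item, withdraw it with probability $1/2$, put it in $L$ with probability $1/(2k)$, and otherwise put it in $R$. Items of $R$ get $q_v=0$. Let $T_i=S_i\cap(L\cup R)$. Call customer $i$ {\em relevant} if $T_i$ contains exactly one item $u_i$ of $L$ and $w_i(T_i)\geq w_i(T)$ for all $T\subseteq T_i$. For such a customer define
\[ b_i=w_i(T_i)-\max\{w_i(T):T\subseteq T_i\setminus\{u_i\}\}. \]
Then $T_i\in D_i(q)$ whenever $q_{u_i}\leq b_i$. All other customers get weight $0$.

Let $Q_u=\{0\}\cup\{b_i:u_i=u\}$ for $u\in L$. We solve a hypergraph version of the one-sided LP of~\cite{FM19}. It has variables $z_{u,\beta}\geq 0$ for $u\in L$ and $\beta\in Q_u$, and variables $x_{i,\beta}\geq 0$ for relevant $i$ and $\beta\in Q_{u_i}$, where $x_{i,\beta}=0$ if $\beta>b_i$. It maximizes $\sum_{i,\beta}\beta\,x_{i,\beta}$ subject to
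\[ \sum_\beta z_{u,\beta}=1,\qquad x_{i,\beta}\leq z_{u_i,\beta},\qquad\sum_{i:\,v\in T_i}\sum_\beta x_{i,\beta}\leq\mu_v,\qquad\sum_{i:\,u_i=u,\ v\in T_i}x_{i,\beta}\leq\mu_vz_{u,\beta}, \]
for all choices of the free indices. Let $\mathrm{LP}$ be its optimum value.

For $u\in T^*_i$, consider the event that $T_i=T^*_i$ and $T_i\cap L=\{u\}$. It has probability at least $2^{-k}/\rho_k$. When it occurs, \eqref{eq:marginal} shows that $i$ is relevant and $b_i\geq p^*(u)$. The customers for whom such an event occurs can all be served within the supplies. Pricing each $u\in L$ at the smallest $b_i$ among its customers in this group gives an integral solution of the LP. Hence $\E[\mathrm{LP}]\geq 2^{-k}\cdot\OPT/\rho_k$.

Now draw each $q_u$ independently from the distribution $z_{u,\cdot}$. For relevant $i$, let $\omega'_i=x_{i,\beta}/z_{u_i,\beta}$ with $\beta=q_{u_i}$. Then $\omega'_i\in[0,1]$ and $\E[\sum_i\omega'_i\,q(T_i)]=\mathrm{LP}$. The {\em load} of an item $v$ is $\sum_{i:v\in T_i}\omega'_i$. Set $\omega_i=\omega'_i$ if every $v\in T_i$ has load at most $4k\mu_v$, and $\omega_i=0$ otherwise.

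Condition on $q_{u_i}$, which determines $\omega'_i$ and $q(T_i)$. The customers $i'$ with $u_{i'}=u_i$ contribute at most $\mu_v$ to the load of $v$, by the fourth LP constraint. The others contribute at most $\mu_v$ in expectation, by the third constraint and independence. By Markov's inequality and a union bound, $\omega_i=\omega'_i$ with conditional probability at least $1/2$. Therefore $\E[\sum_i\omega_i\,q(T_i)]\geq\mathrm{LP}/2$.

The weights $\omega$ satisfy the hypotheses of Lemma~\ref{lem:convert} with $\Lambda=4k$. The overall ratio is $128\,k(k+1)\rho_k2^k=O(k^32^k)$. \qed

\section{Hardness for \textsc{$k$-Local Pricing}}\label{sec:hard}
We use the following theorem of Chan~\cite{Chan16}. For every $r\geq 3$ and $\eta>0$, given a list of constraints on $r$ Boolean variables each, it is {\bf NP}-hard to distinguish the case where some assignment satisfies a $1-\eta$ fraction of them from the case where no assignment satisfies more than a $2r/2^r+\eta$ fraction.

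\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $r=k-1$, and take such an instance with $d$ constraints. Let $\tau=\lceil 5r/\eta\rceil$. Create an item for each variable, together with items $g_1,\ldots,g_\tau$, all in unlimited supply. For each constraint $C$, with variable set $V_C$, and each {\em scale} $t\in\{1,\ldots,\tau\}$, create $4^{\tau-t}$ customers who care about $V_C\cup\{g_t\}$. Their valuation is
\[ w(T)=4^t\cdot\bigl(2\,|T\cap V_C|+\chi(T)\bigr). \]
Here $\chi(T)=1$ if $g_t\in T$ and $C$ is satisfied by making exactly the variables of $T\cap V_C$ true, and $\chi(T)=0$ otherwise. The marginal value of a variable item is always between $4^t$ and $3\cdot 4^t$, and that of $g_t$ is $0$ or $4^t$. So the valuations are monotone. Since $\tau$ is a constant, the instance has polynomial size. Supply is unlimited, so the envy-free optimum equals $\OPT$.

Suppose some assignment satisfies $(1-\eta)d$ constraints. Make the true variables free, withdraw the false ones, and price $g_t$ at $4^t$. Each customer of a satisfied constraint then demands her true variables together with $g_t$. Hence $\OPT\geq(1-\eta)\,d\tau4^\tau$.

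Now suppose no assignment satisfies more than $(2r/2^r+\eta)d$ constraints, and consider any feasible solution with prices $p$. A variable item $v$ is bought at scale $t$ only if $p(v)\leq 3\cdot 4^t$. So the customers of one constraint pay at most
\[ \sum_{t:\ p(v)\leq 3\cdot 4^t}p(v)\,4^{\tau-t}\leq 4\cdot 4^\tau \]
for it. In total, the variable items earn at most $4rd\,4^\tau$.

The customers of a pair $(C,t)$ pay at most $4^\tau$ for $g_t$, and they pay nothing for it unless some bundle they receive has $\chi=1$. Call the pair {\em ambiguous} if some $v\in V_C$ has $4^t\leq p(v)\leq 3\cdot 4^t$. These intervals are disjoint for different $t$, so at most $rd$ pairs are ambiguous. For any other pair, a demanded bundle contains exactly those $v\in V_C$ with $p(v)<4^t$. Such a pair therefore pays for $g_t$ only if $C$ is satisfied by the assignment that makes $v$ true precisely when $p(v)<4^t$. This assignment depends on $t$ but not on $C$. Altogether,
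\[ \OPT\leq\Bigl(\frac{2r}{2^r}+\eta\Bigr)d\tau4^\tau+5rd\,4^\tau\leq\Bigl(\frac{2r}{2^r}+2\eta\Bigr)d\tau4^\tau. \]
As $\eta\to 0$, the ratio between the two cases tends to $2^r/(2r)=2^k/(4(k-1))$, which exceeds $2^k/(4k)$.
\end{proof}

\section{Conclusion}
Under the Unique Games conjecture, graph pricing has approximation threshold $4$ whether supply is limited or unlimited, and whether or not envy is allowed. For $k\geq 3$ we have not shown that $\rho_k$ is the exact threshold, but any constant-factor improvement on it would also improve the Balcan--Blum ratio for unlimited supply.

For arbitrary valuations, our upper and lower bounds differ by a factor $O(k^4)$, and we do not know whether limited supply is responsible for any of this gap. For subadditive valuations, it would be interesting to decide whether the ratio $O(k^2)$ can be lowered to $O(k)$.

\end{document}
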